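\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\bs}{\boldsymbol}
\allowdisplaybreaks

\begin{document}

\title{A Doubling Bound for Zero-Error Network Function Computation and the Capacity of the Diamond Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the expected number of bits per edge that a network needs in order to compute a function of its sources with zero error, when every edge uses a uniquely-decodable code. We prove a lower bound on this computing capacity that holds for every network, source distribution and target function, and that is never smaller than the clique entropy bound of Guang, Yang and Zhang. The proof runs a code on two coupled inputs, conditions on what the two runs jointly reveal, and repeats. The bound is tight for the arithmetic sum of binary sources over a family of two-relay networks. In particular, the capacity for three independent uniform bits over the diamond network, previously known to lie between $\frac12\log5\approx1.161$ and $5/4$, equals $5/4$. We also determine the whole coding rate region of this model. Finally, the same method strictly improves the cut-set strong partition bound for fixed-length codes.
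\end{abstract}

\section{Introduction}

In network function computation, the source nodes of a directed acyclic network $\mN$ observe information sources $X_S$, and a single sink has to recover many successive values of a function $f$ of them without error. When each edge carries a word of a uniquely-decodable code, the natural cost is the expected number of bits, per value of $f$, on the most heavily loaded edge. The infimum of this cost is the \emph{computing capacity} $\mC(\mN,X_S,f)$.

Guang, Yang and Zhang~\cite{GYZ} bounded this capacity from below, for all models $(\mN,X_S,f)$, by the clique entropies of graphs attached to the cuts of $\mN$. Their test case is the arithmetic sum of three independent uniform bits over the diamond network, in which two relays each receive one private bit and both have access to the third. For this model they proved
\begin{equation}\label{eq:gap}
\tfrac12\log 5\le \mC(\mN,X_S,f)\le \tfrac54 .
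\end{equation}
We strengthen their general bound, and the stronger bound shows that the capacity in \eqref{eq:gap} is exactly $5/4$.

The idea is to run one code on two inputs that agree on the shared sources. The messages of the two runs let the sink evaluate $f$ also on the inputs obtained by exchanging the private parts. Together they therefore determine a table of function values. After counting the entropy of this table and conditioning on it, we face the same problem for a new source distribution, and we can repeat the step. For the arithmetic sum, the two inputs can be coupled so that no step loses anything on the optimal codes.

\subsection{Related Works}

For fixed-length codes, cut-set bounds were developed by Appuswamy \emph{et al.}~\cite{AFKZ}, Huang \emph{et al.}~\cite{HTYG} and Guang \emph{et al.}~\cite{GYYL}. The last of these papers introduced strong partitions and the equivalence relations used below. The optimal fixed-length rate for the sum over the diamond network is $\frac12\log6$~\cite{AFKZ}. Recently, Zhang, Yang and Guang~\cite{ZYG} found the fixed-length rate region for two encoders, one of which observes all the sources.

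Expected length was studied by Kowshik and Kumar~\cite{KK}, who solved the case of trees. Tripathy and Ramamoorthy~\cite{TR16,TR18} considered the sum over the diamond network, achieved the rate $5/4$, and proved converse bounds that do not reach it. The bound of~\cite{GYZ} builds on the clique entropy of Alon and Orlitsky~\cite{AO}. To our knowledge it was the best general bound, and \eqref{eq:gap} was the state of the art for the diamond network. The problem of whether better codes exist is raised in~\cite{GYZ}.

The work closest to ours in method is that of Sefidgaran and Tchamkerten~\cite{ST} on the modulo-two sum with a common observation. They draw a second input from the conditional distribution given the messages, and they exchange private parts between executions. Our second input instead has the same shared part as the first, the coupling does not depend on the code, and the argument is iterated. Exchanging inputs is the standard cut-and-paste argument of communication complexity~\cite{KN}; see~\cite{Sun} for a recent use in distributed linear computation. Auxiliary copies of random variables are also familiar from~\cite{ZY,GN}. The freedom to change the joint distribution of the sources while keeping certain marginals is taken from~\cite[Theorem~3]{GYZ}.

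\subsection{Contributions and Organization of the Paper}

\begin{itemize}
\item Section~\ref{sec:prelim} describes the model and recalls the bound of~\cite{GYZ}.
\item Section~\ref{sec:prep} defines the \emph{doubling entropy} and compares it with clique entropy.
\item Section~\ref{sec:bound} proves the general lower bound (Theorem~\ref{thm:main}). It dominates the bound of~\cite{GYZ}, with an explicit gain already after one step.
\item Section~\ref{sec:exact} shows that the bound is tight for the sum over two-relay networks with $n$ private bits at each relay, when the two sides have the same biases (Theorem~\ref{thm:sum}). This closes the gap in \eqref{eq:gap}. We then determine the rate region of the diamond network (Theorem~\ref{thm:region}) and improve the fixed-length bound of~\cite{GYYL} (Theorem~\ref{thm:fixed}).
\item Section~\ref{sec:disc} says what remains open.
\end{itemize}

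\section{Preliminaries}\label{sec:prelim}

All logarithms are to the base $2$, and $h(\cdot)$ is the binary entropy function.

\subsection{Model of Network Function Computation}

We use the model of~\cite{GYZ}. A network $\mN$ is a finite directed acyclic graph $(\mathcal V,\mathcal E)$ with a set $S$ of source nodes, which have no input edges, and a sink $\rho$, which has no output edges and is reachable from every node. The source node $\sigma_i$ observes a random variable $X_i$ in a finite alphabet $\mA$. The vector $X_S$ takes every value in $\mA^S$ with positive probability. The target function $f$ is defined on $\mA^S$.

A block of $k$ independent copies of $X_S$ is written as a matrix $\bs X_S$ with $k$ rows. A function of one row, such as $f$, is applied to a matrix row by row.

\subsection{Uniquely-Decodable Network Function-Computing Coding}

In a \emph{$k$-shot code} $\mathbf C$, each edge $e$ carries a binary word that is a function of the block observed at its tail, if the tail is a source node, and of the words entering its tail otherwise. The words that can occur on $e$ must form a uniquely-decodable code. We write $g_e(\bs x_S)$ for the word on $e$, and $g_C=(g_e:e\in C)$ for $C\subseteq\mathcal E$. The code is \emph{admissible} if the words entering $\rho$ determine $f(\bs x_S)$ for every $\bs x_S$.

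Let $R_e(\mathbf C)$ be $1/k$ times the expected length of $g_e(\bs X_S)$. The computing capacity is
\[
\mC(\mN,X_S,f)=\inf_{\mathbf C}\max_{e\in\mathcal E}R_e(\mathbf C),
\]
where $\mathbf C$ ranges over the admissible codes of all block lengths. A tuple $(R_e)_{e\in\mathcal E}$ is \emph{achievable} if for every $\epsilon>0$ some admissible code has $R_e(\mathbf C)<R_e+\epsilon$ for all $e$.

We use two standard facts~\cite[Ch.~5]{CT}. First,
\begin{equation}\label{eq:kraft}
kR_e(\mathbf C)\ge H\big(g_e(\bs X_S)\big).
\end{equation}
Second, every message has a prefix-free encoding whose expected length exceeds its entropy by at most one bit.

\subsection{Cut Sets and the Clique Entropy Bound}

For $C\subseteq\mathcal E$, let $K_C$ be the set of source nodes from which the tail of some edge of $C$ can be reached, possibly by a path of length zero. Let $I_C$ be the set of source nodes that are disconnected from $\rho$ when $C$ is deleted, and let $J_C=K_C\setminus I_C$. The set $C$ is a \emph{cut set} if $I_C\ne\emptyset$. A partition $\mP_C=\{C_1,\dots,C_m\}$ of a cut set is \emph{strong} if each $I_{C_\ell}$ is nonempty and $I_{C_\ell}\cap K_{C_j}=\emptyset$ for $\ell\ne j$.

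Given $(C,\mP_C)$, we abbreviate
\[
K=K_C,\quad I=I_C,\quad J=J_C,\quad I_\ell=I_{C_\ell},\quad L=I\setminus(I_1\cup\dots\cup I_m).
\]
The sets $I_1,\dots,I_m,L,J$ partition $K$. The function $g_C$ depends only on the sources in $K$, and $g_{C_\ell}$ depends only on the sources in $I_\ell\cup L\cup J$.

We describe the equivalence relations of~\cite{GYYL} by three functions of $x\in\mA^K$.
\begin{itemize}
\item $Y(x)=x_{L\cup J}$ is the \emph{shared part} of $x$.
\item $F(x)$ is the class of $x$ under the following relation: $x$ and $x'$ are equivalent if $x_J=x'_J$ and $f(x,u)=f(x',u)$ for all $u\in\mA^{S\setminus K}$.
\item $Z(x)=(Z_1(x),\dots,Z_m(x))$, where $Z_\ell(x)$ is the class of $x_{I_\ell}$ under the following relation: $b,b'\in\mA^{I_\ell}$ are equivalent if replacing $b$ by $b'$ leaves $F$ unchanged at every point that has shared part $Y(x)$ and has $b$ on $I_\ell$.
\end{itemize}
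Note that $F$ determines $x_J$. Changing one block $I_\ell$ at a time shows that $F$ is a function of $(Z,Y)$.

The \emph{characteristic graph} $G_{\mP_C}$ of~\cite{GYZ} has vertex set $\mA^K$. Two vertices with the same $J$-part are adjacent if they differ in $F$, or if they agree in $F$ and $Y$ but differ in $Z$. There are no other edges. For a random vertex $X$, the \emph{clique entropy} $H_\omega(G_{\mP_C},X)$ is the maximum of $H(X|W)$ over all random cliques $W$ that contain $X$.

Write $\widehat X\sim X_K$ if $\widehat X$ is a random element of $\mA^K$ that has the same marginal as $X_K$ on $I_\ell\cup L\cup J$ for every $\ell$. The strongest bound of~\cite{GYZ}, their Theorem~3, is
\begin{equation}\label{eq:old}
\mC(\mN,X_S,f)\ge\max_{(C,\mP_C)}\ \sup_{\widehat X\sim X_K}\frac{H_\omega(G_{\mP_C},\widehat X)}{|C|},
\end{equation}
with $\widehat X$ restricted to full support. We will not need that restriction.

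\begin{example}\label{ex:diamond}
The \emph{diamond network} has the edges
\[
e_1=(\sigma_1,v_1),\ e_2=(\sigma_2,v_1),\ e_3=(\sigma_2,v_2),\ e_4=(\sigma_3,v_2),\ e_5=(v_1,\rho),\ e_6=(v_2,\rho).
\]
Let $\mA=\{0,1\}$ and $f=x_1+x_2+x_3$, where the sum is over the integers. For $C=\{e_5,e_6\}$ and $\mP_C=\{\{e_5\},\{e_6\}\}$, we have $I_1=\{\sigma_1\}$, $I_2=\{\sigma_3\}$, $L=\{\sigma_2\}$ and $J=\emptyset$. Up to relabeling, $Y=x_2$, $F=x_1+x_2+x_3$ and $Z=(x_1,x_3)$.
\end{example}

\section{Preparatory Results}\label{sec:prep}

Throughout this section we fix a cut set $C$ and a strong partition $\mP_C$.

\subsection{The Exchange Table}

Let $x,\tilde x\in\mA^K$ have the same shared part. For $B\subseteq\{1,\dots,m\}$, let $x^B$ agree with $\tilde x$ on $\bigcup_{\ell\in B}I_\ell$ and with $x$ elsewhere. The \emph{exchange table} of the pair is
\[
D(x,\tilde x)=\big(F(x^B):B\subseteq\{1,\dots,m\}\big).
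\]
Both $F(x)$ and $F(\tilde x)$ are entries of this table.

\begin{lemma}\label{lem:code}
For an admissible $k$-shot code and $\bs x\in\mA^{k\times K}$, let $M(\bs x)=(g_C(\bs x),\bs x_J)$. Then:
\begin{enumerate}
\item $M(\bs x)$ determines $F(\bs x)$;
\item if $Y(\bs x)=Y(\tilde{\bs x})$, then the pair $(M(\bs x),M(\tilde{\bs x}))$ determines $D(\bs x,\tilde{\bs x})$;
\item the pair $(M(\bs x),Y(\bs x))$ determines $Z(\bs x)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
1) Suppose $M(\bs x)=M(\bs x')$, and extend both inputs by the same $\bs u\in\mA^{k\times(S\setminus K)}$. The two extended inputs agree outside $I$ and produce the same words on $C$. By induction in topological order, they produce the same word on every edge whose tail cannot be reached from $I$ once $C$ is deleted. Every edge entering $\rho$ is of this kind or belongs to $C$. Hence $f(\bs x,\bs u)=f(\bs x',\bs u)$. Since $\bs u$ is arbitrary, $F(\bs x)=F(\bs x')$.

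2) The function $g_{C_\ell}$ depends only on the sources in $I_\ell\cup L\cup J$. Thus $g_{C_\ell}(\bs x^B)$ equals $g_{C_\ell}(\tilde{\bs x})$ for $\ell\in B$ and $g_{C_\ell}(\bs x)$ for $\ell\notin B$. So the pair determines $M(\bs x^B)$ for every $B$, and 1) applies.

3) Suppose $\bs x$ and $\bs x'$ agree in $M$ and $Y$, and fix $\ell$. In both of them, overwrite the blocks other than $I_\ell$ by the same arbitrary values. As in 2), the resulting inputs agree in $M$, and hence in $F$. Therefore $Z_\ell(\bs x)=Z_\ell(\bs x')$.
\end{IEEEproof}

\subsection{Doubling Entropy}

Let $P$ be any distribution on $\mA^K$, not necessarily of full support. For a random $X$ we write $F,Y,Z$ for $F(X),Y(X),Z(X)$.

\begin{definition}
A \emph{doubling} of $P$ is a triple of random variables $(T,X,\widetilde X)$ such that $X$ and $\widetilde X$ both have distribution $P$ and, with probability one,
\[
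Y(X)=Y(\widetilde X)\qquad\text{and}\qquad T=\tau(F(X))=\tau(F(\widetilde X))
\]
for some map $\tau$. We write $D=D(X,\widetilde X)$ and $\widetilde Z=Z(\widetilde X)$. The conditional distribution of $X$ given $D=d$ is denoted by $P_d$.
\end{definition}

\begin{definition}
Let $\Psi_0(P)=H(F)+H(Z|F,Y)$, where $X$ has distribution $P$. For $t\ge0$, let
\begin{equation}\label{eq:rec}
\Psi_{t+1}(P)=\frac12\sup\Big[H(T)+H(D)+H(\widetilde Z|X,D)+\sum_d\Pr\{D=d\}\,\Psi_t(P_d)\Big],
\end{equation}
where the supremum is over all doublings of $P$. The \emph{doubling entropy} of $P$ is $\Psi(P)=\sup_t\Psi_t(P)$.
\end{definition}

Each $\Psi_t$ is a finite-dimensional optimization that involves neither a code nor a block length. Any particular choice of doublings gives a lower estimate of it.

One choice is always available. In the \emph{canonical doubling}, $T=F$, and $X$ and $\widetilde X$ are conditionally independent given their common value of $(F,Y)$. We define
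\[
\Gamma(P)=I(D;Y|F)\quad\text{under the canonical doubling of }P.
\]

\begin{lemma}\label{lem:mono}
If $X$ has distribution $P$, then
\[
\Psi_0(P)+\tfrac12\Gamma(P)\le\Psi_1(P)\le\Psi_2(P)\le\dots\le H(X).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:mono}.
\end{IEEEproof}

\begin{lemma}\label{lem:clique}
If $X$ has distribution $P$, then $H_\omega(G_{\mP_C},X)\le\Psi_0(P)-H(X_J)$.
\end{lemma}
\begin{IEEEproof}
Let $W$ be a random clique containing $X$. All vertices of a clique have the same $J$-part. Two distinct vertices of a clique that agree in $F$ must agree in $Y$ and differ in $Z$. Hence $W$ determines $X_J$, the pair $(W,F)$ determines $Y$, and the triple $(W,F,Z)$ determines $X$. It follows that
\[
H(X|W)=H(F|W)+H(Z|F,W)\le H(F|X_J)+H(Z|F,Y).
\]
Since $F$ determines $X_J$, the right-hand side equals $\Psi_0(P)-H(X_J)$.
\end{IEEEproof}

\section{Lower Bound on the Computing Capacity}\label{sec:bound}

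\subsection{Lower Bound}

From now on we write $\Psi_{\mP_C}$ and $\Gamma_{\mP_C}$ when the strong partition has to be named.

\begin{theorem}\label{thm:main}
Let $(\mN,X_S,f)$ be any model. For every admissible code $\mathbf C$, every cut set $C$ with a strong partition $\mP_C$, and every $\widehat X\sim X_K$,
\begin{equation}\label{eq:sumrate}
\sum_{e\in C}R_e(\mathbf C)\ge\Psi_{\mP_C}(P_{\widehat X})-H(X_J).
\end{equation}
Consequently,
\begin{equation}\label{eq:new}
\mC(\mN,X_S,f)\ge\max_{(C,\mP_C)}\ \sup_{\widehat X\sim X_K}\frac{\Psi_{\mP_C}(P_{\widehat X})-H(X_J)}{|C|}.
\end{equation}
\end{theorem}

Lemmas~\ref{lem:mono} and~\ref{lem:clique} show that \eqref{eq:new} dominates \eqref{eq:old} term by term. They also give the following explicit form of the first improvement.

\begin{cor}\label{cor:first}
For every model,
\[
\mC(\mN,X_S,f)\ge\max_{(C,\mP_C)}\ \sup_{\widehat X\sim X_K}\frac{H_\omega(G_{\mP_C},\widehat X)+\frac12\Gamma_{\mP_C}(P_{\widehat X})}{|C|}.
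\]
\end{cor}

The added term is positive unless the exchange table and the shared part are conditionally independent given $F$.

\begin{example}\label{ex:first}
Take the model of Example~\ref{ex:diamond} with the uniform distribution $P$. Here $H(F)=3-\frac34\log3$ and $H(Z|F,Y)=\frac12$. Under the canonical doubling, $D$ is equivalent to $(F,\widetilde X_1-X_1)$.

Given $F=1$, the shared bit equals $1$ with probability $\frac13$. If $\widetilde X_1\ne X_1$, it equals $0$. If $\widetilde X_1=X_1$, which has probability $\frac23$, it is uniform. The case $F=2$ is symmetric, so
\[
\Gamma(P)=\tfrac34\big(h(\tfrac13)-\tfrac23\big)=\tfrac34\log3-1 .
\]
One doubling thus gives $\mC\ge\frac12\Psi_1(P)\ge\frac32-\frac3{16}\log3\approx1.203$, which already exceeds $\frac12\log5$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

The induction below conditions on exchange tables, and this makes the rows of the input non-identically distributed. We therefore allow such inputs from the start.

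\begin{lemma}\label{lem:tensor}
Let $M$ be as in Lemma~\ref{lem:code}. Let $\bs X$ be a random element of $\mA^{k\times K}$ whose rows are independent, with arbitrary distributions $P_1,\dots,P_k$. Then for every $t\ge0$,
\[
H(M(\bs X))\ge\sum_{j=1}^k\Psi_t(P_j).
\]
\end{lemma}

\begin{IEEEproof}
We use induction on $t$ and write $M=M(\bs X)$. Boldface letters denote the sequences of the corresponding row variables. By parts 1) and 3) of Lemma~\ref{lem:code},
\[
H(M)=H(\bs F)+H(M|\bs F)\ge H(\bs F)+H(M|\bs F,\bs Y)\ge H(\bs F)+H(\bs Z|\bs F,\bs Y).
\]
Since the rows are independent, this is the assertion for $t=0$.

Assume the assertion for $t$ and for all choices of the row distributions. For each $j$ choose a doubling $(T_j,X_j,\widetilde X_j)$ of $P_j$, independently over $j$; in this proof, subscripts refer to rows. Let $\widetilde M=M(\widetilde{\bs X})$. Then $\widetilde M$ has the same distribution as $M$.

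By part 1) of Lemma~\ref{lem:code}, each of $M$ and $\widetilde M$ determines $\bs T$, so $I(M;\widetilde M)\ge H(\bs T)$. By part 2), the pair $(M,\widetilde M)$ determines $\bs D$. Therefore
\begin{align}
2H(M)&=I(M;\widetilde M)+H(M,\widetilde M)\nonumber\\
&\ge H(\bs T)+H(\bs D)+H(M|\bs D)+H(\widetilde M|M,\bs D).\label{eq:double}
\end{align}

We estimate the last two terms. The matrix $\bs X$ determines both $M$ and the shared part of $\widetilde{\bs X}$. Part 3) of Lemma~\ref{lem:code} thus gives
\[
H(\widetilde M|M,\bs D)\ge H(\widetilde M|\bs X,\bs D)\ge H(\widetilde{\bs Z}|\bs X,\bs D)=\sum_jH(\widetilde Z_j|X_j,D_j).
\]
Given $\bs D=(d_1,\dots,d_k)$, the rows of $\bs X$ are independent, and row $j$ has distribution $(P_j)_{d_j}$. The induction hypothesis yields
\[
H(M|\bs D)\ge\sum_j\sum_d\Pr\{D_j=d\}\,\Psi_t\big((P_j)_d\big).
\]
Finally, $H(\bs T)=\sum_jH(T_j)$ and $H(\bs D)=\sum_jH(D_j)$. Hence the right-hand side of \eqref{eq:double} is at least the sum over $j$ of the bracket in \eqref{eq:rec}. Taking the supremum over the doubling of each $P_j$ proves the assertion for $t+1$.
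\end{IEEEproof}

To prove the theorem, let $\widehat{\bs X}$ consist of $k$ independent copies of $\widehat X$. For $e\in C_\ell$, the function $g_e$ depends only on the sources in $I_\ell\cup L\cup J$. Thus $g_e(\widehat{\bs X})$ has the same distribution as $g_e(\bs X_K)$. Also, $H(\widehat X_J)=H(X_J)$. By \eqref{eq:kraft} and Lemma~\ref{lem:tensor},
\begin{equation}\label{eq:final}
k\sum_{e\in C}R_e(\mathbf C)\ge H\big(g_C(\widehat{\bs X})\big)\ge H\big(M(\widehat{\bs X})\big)-kH(X_J)\ge k\big[\Psi_t(P_{\widehat X})-H(X_J)\big].
\end{equation}
Letting $t\to\infty$ gives \eqref{eq:sumrate}. The largest of the rates on $C$ is at least their average, so \eqref{eq:new} follows.\hfill$\blacksquare$

\section{Exact Capacities and Comparison with Fixed-Length Coding}\label{sec:exact}

\subsection{The Arithmetic Sum over Two-Relay Networks}

For $n\ge1$, let $\mN_n$ be the following network with $2n+1$ source nodes. Each of two relays $v_1,v_2$ receives one edge from each of its own $n$ private source nodes. One further source node has an edge to each relay, and each relay has one edge to $\rho$. Thus $\mN_1$ is the diamond network.

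Let the sources be binary, and let $f$ be their arithmetic sum. We write $Y$ for the shared bit and $V_i$ for the sum of the private bits of $v_i$.

\begin{theorem}\label{thm:sum}
Suppose that the sources of $\mN_n$ are independent and that $V_1$ and $V_2$ have the same distribution. Then every admissible code satisfies
\begin{equation}\label{eq:relay}
R_{(v_1,\rho)}(\mathbf C)+R_{(v_2,\rho)}(\mathbf C)\ge H(V_1)+H(V_1+Y).
\end{equation}
Moreover, \eqref{eq:new} holds with equality, and
\[
\mC(\mN_n,X_S,f)=\tfrac12\big[H(V_1)+H(V_1+Y)\big].
\]
\end{theorem}

For i.i.d.\ Bernoulli$(p)$ sources and $n=1$, we have $H(V_1+Y)=2h(p)-2p(1-p)$. This gives the following consequence.

\begin{cor}
For $0<p<1$, the computing capacity of the arithmetic sum of three i.i.d.\ Bernoulli$(p)$ bits over the diamond network is $\frac32h(p)-p(1-p)$. For uniform bits it is $5/4$.
\end{cor}

We apply Theorem~\ref{thm:main} to the two edges entering $\rho$, partitioned into singletons. Then $K=S$, $J=\emptyset$, the shared part is $Y$, and $F=V_1+Y+V_2$. If two inputs agree in $F$ and $Y$, the entries of their exchange table are $F$, $F+\Delta$, $F-\Delta$ and $F$, where
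\[
\Delta=\widetilde V_1-V_1 .
\]
So the table is equivalent to $(F,\Delta)$.

The right doubling is suggested by two simple codes, one sending $(V_1,V_2+Y)$ to the sink and the other sending $(V_1+Y,V_2)$. For \eqref{eq:double} to be tight on both, the two runs of either code must be independent given $F$. We therefore need $V_1$ to be independent of $\widetilde V_1$, and at the same time $V_1+Y$ to be independent of $\widetilde V_1+Y$, although the bit $Y$ is the same in both runs.

\begin{example}
On the diamond network, suppose that the inputs $100$, $010$ and $001$ have probabilities $a$, $1-2a$ and $a$. The uniform distribution conditioned on $F=1$ has this form with $a=\frac13$. Couple two such inputs as follows, where rows are indexed by $X$ and columns by $\widetilde X$:
\[
\begin{array}{c|ccc}
 &100&010&001\\\hline
100&a^2&0&a(1-a)\\
010&0&1-2a&0\\
001&a(1-a)&0&a^2
\end{array}
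\]
Both independence requirements hold. If $\Delta\ne0$, the input is known. If $\Delta=0$, its distribution has the same form as before, with $a$ replaced by $a^2/(a^2+(1-a)^2)$. The step can therefore be repeated, with $a=\frac13,\frac15,\frac1{17},\dots$.
\end{example}

The next definition describes a class of distributions for which such a coupling exists and which is preserved by the conditioning.

\begin{definition}
A distribution on $\{0,1\}^S$ is \emph{balanced} if $F$ is constant under it and the probability mass functions $\mu$ of $V_1$ and $\nu$ of $V_1+Y$, regarded as functions on $\mathbb Z$, satisfy two conditions. First, for some integer $c$,
\begin{equation}\label{eq:reflect}
\nu(i)=\mu(c-i)\qquad\text{for all }i.
\end{equation}
Second, for all $i<j$,
\begin{equation}\label{eq:lr}
\mu(j)\nu(i)\le\mu(i)\nu(j)\qquad\text{and}\qquad\nu(j)\mu(i-1)\le\nu(i)\mu(j-1).
\end{equation}
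\end{definition}

\begin{lemma}\label{lem:start}
Under the hypotheses of Theorem~\ref{thm:sum}, the conditional distribution of $X_S$ given any value of $F$ is balanced.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:start}.
\end{IEEEproof}

\begin{lemma}\label{lem:couple}
Every balanced distribution $P$ has a doubling, with $T$ constant, in which $V_1$ and $\widetilde V_1$ are independent and the conditional distribution of $X$ given any value of $\Delta$ is balanced.
\end{lemma}

\begin{IEEEproof}
For $d\in\mathbb Z$, put
\[
\mu_d(i)=\mu(i)\mu(i+d),\qquad\nu_d(i)=\nu(i)\nu(i+d).
\]
By \eqref{eq:reflect}, $\nu_d(i)=\mu_d(c-d-i)$. In particular, $\mu_d$ and $\nu_d$ have the same total mass $w_d$. Multiplying each inequality of \eqref{eq:lr} at $(i,j)$ by the same inequality at $(i+d,j+d)$ shows that $\mu_d$ and $\nu_d$ also satisfy \eqref{eq:lr}.

Let $A_d(a)=\sum_{i\le a}\mu_d(i)$ and $B_d(a)=\sum_{i\le a}\nu_d(i)$. Summing the two inequalities for $\mu_d$ and $\nu_d$ over $i\le a<j$ gives
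\begin{align*}
\big(w_d-A_d(a)\big)B_d(a)&\le A_d(a)\big(w_d-B_d(a)\big),\\
\big(w_d-B_d(a)\big)A_d(a-1)&\le B_d(a)\big(w_d-A_d(a-1)\big).
\end{align*}
Hence $A_d(a-1)\le B_d(a)\le A_d(a)$ for all $a$. (If $w_d=0$, all three numbers vanish.) We may therefore define a joint distribution by the nonnegative numbers
\begin{align*}
\Pr\{V_1=i,\ \widetilde V_1=i+d,\ Y=0\}&=B_d(i)-A_d(i-1),\\
\Pr\{V_1=i,\ \widetilde V_1=i+d,\ Y=1\}&=A_d(i)-B_d(i).
\end{align*}
Add the two lines, first both at $i$, and then with the second line taken at $i-1$. We obtain
\begin{equation}\label{eq:marg}
\Pr\{V_1=i,\Delta=d\}=\mu_d(i),\qquad\Pr\{V_1+Y=i,\Delta=d\}=\nu_d(i).
\end{equation}
Thus the total mass is one, $(V_1,\widetilde V_1)$ has distribution $\mu\times\mu$, and $(V_1+Y,\widetilde V_1+Y)$ has distribution $\nu\times\nu$.

For an integer random variable $V$ and a bit $Y$, the distributions of $V$ and $V+Y$ determine that of $(V,Y)$, because
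\[
\Pr\{V=i,Y=1\}=\Pr\{V\le i\}-\Pr\{V+Y\le i\}.
\]
So both $(V_1,Y)$ and $(\widetilde V_1,Y)$ are distributed as $(V_1,Y)$ is under $P$. Given $(V_1,\widetilde V_1,Y)$, draw $X$ from $P$ conditioned on the values $(V_1,Y)$, and draw $\widetilde X$ from $P$ conditioned on the values $(\widetilde V_1,Y)$. This is a doubling of $P$.

By \eqref{eq:marg}, given $\Delta=d$ the variables $V_1$ and $V_1+Y$ have distributions $\mu_d/w_d$ and $\nu_d/w_d$. We have seen that these satisfy \eqref{eq:lr}, and that they satisfy \eqref{eq:reflect} with $c-d$ in place of $c$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sum}]
We claim that if all conditional distributions of $P$ given $F$ are balanced, then
\begin{equation}\label{eq:claim}
\Psi_t(P)\ge H(F)+(1-2^{-t})H(V_1|F)\qquad\text{for all }t\ge0.
\end{equation}
This is clear for $t=0$. Assume it for $t$ and all such $P$. Take the doubling in which $T=F$ and, given each value of $F$, the two inputs are coupled as in Lemma~\ref{lem:couple}. The table $D$ is equivalent to $(F,\Delta)$, and every $P_d$ is balanced. Since $V_1$ and $\widetilde V_1$ are conditionally independent and identically distributed given $F$,
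\[
H(\Delta|F)+H(V_1|F,\Delta)=H(V_1,\widetilde V_1|F)=2H(V_1|F).
\]
Drop the nonnegative term $H(\widetilde Z|X,D)$ from \eqref{eq:rec}, and apply the induction hypothesis to each $P_d$. This gives
\begin{align*}
2\Psi_{t+1}(P)&\ge2H(F)+H(\Delta|F)+(1-2^{-t})H(V_1|F,\Delta)\\
&=2H(F)+2H(V_1|F)-2^{-t}H(V_1|F,\Delta)\\
&\ge2H(F)+(2-2^{-t})H(V_1|F),
\end{align*}
which proves \eqref{eq:claim}.

By Lemma~\ref{lem:start}, the claim applies to the distribution of $X_S$. Letting $t\to\infty$, we get
\[
\Psi(P_{X_S})\ge H(F,V_1)=H(V_1,V_2+Y)=H(V_1)+H(V_1+Y).
\]
Theorem~\ref{thm:main} now gives \eqref{eq:relay} and the lower bound on the capacity.

For achievability we use the splitting code of~\cite{AFKZ}, compressed as in~\cite{TR18,GYZ}. Fix $\lambda\in[0,1]$. The private sources send their blocks to their relays. The shared source sends its first $\lfloor\lambda k\rfloor$ bits to $v_1$ and the others to $v_2$. Each relay forwards, position by position, the sum of the bits it has received, and the sink adds the two sequences. Every message is given a prefix-free encoding within one bit of its entropy.

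Put $\gamma=H(V_1+Y)-H(V_1)$. As $k\to\infty$, the rate on the edge of a private source $\sigma_i$ tends to $H(X_i)$. The rates on the two edges of the shared source and on the two relay edges tend to
\begin{equation}\label{eq:split}
\lambda H(Y),\quad(1-\lambda)H(Y),\quad H(V_1)+\lambda\gamma,\quad H(V_1)+(1-\lambda)\gamma.
\end{equation}
A sum of independent variables has at least the entropy of each summand. Hence, for $\lambda=\frac12$, the largest of all these rates is $\frac12[H(V_1)+H(V_1+Y)]$.
\end{IEEEproof}

\subsection{The Coding Rate Region of the Diamond Network}

Write $R_i$ for the rate on the edge $e_i$ of Example~\ref{ex:diamond}.

\begin{theorem}\label{thm:region}
Consider the arithmetic sum over the diamond network with independent binary sources. Suppose that $X_1$ and $X_3$ are uniform, and let $\eta=H(X_2)$. A nonnegative tuple $(R_1,\dots,R_6)$ is achievable if and only if $R_1,R_4,R_5,R_6\ge1$ and
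\[
R_2+R_3\ge\eta,\qquad R_5+R_6\ge2+\frac\eta2,\qquad2R_5+R_3\ge2+\eta,\qquad2R_6+R_2\ge2+\eta.
\]
\end{theorem}

\begin{IEEEproof}
Here $\gamma=\eta/2$. The four displayed inequalities together say that
\[
\min\{R_2,\,2R_5-2\}+\min\{R_3,\,2R_6-2\}\ge\eta .
\]
Both minima are nonnegative. So there is $\lambda\in[0,1]$ such that the first is at least $\lambda\eta$ and the second is at least $(1-\lambda)\eta$. Achievability follows from \eqref{eq:split}.

For the converse, fix an admissible $k$-shot code. Given $\bs X_2$ and $\bs X_3$, the word on $e_1$ determines $\bs X_1$, and so does the word on $e_5$. By \eqref{eq:kraft}, $R_1,R_5\ge1$, and likewise $R_4,R_6\ge1$. Given $\bs X_1$ and $\bs X_3$, the words on $e_2$ and $e_3$ determine $\bs X_2$, so $R_2+R_3\ge\eta$. The bound on $R_5+R_6$ is \eqref{eq:relay}. By symmetry, it remains to bound $2R_5+R_3$.

Let $A$ and $B$ be the words on $e_5$ and $e_3$. From $B$ one can compute the word that $e_6$ would carry if $\bs X_3$ were zero. Thus $(A,B)$ determines $\bs X_1+\bs X_2$. Let $\Theta$ be the set of positions at which this sum is even. It is a uniform random subset of $\{1,\dots,k\}$, independent of $(\bs X_2,B)$. The sum $\bs X_1+\bs X_2$ is equivalent to the pair formed by $\Theta$ and the restriction $\bs X_{2,\Theta}$. Since $\Theta$ and its complement have the same distribution,
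\[
2H(\bs X_{2,\Theta}|\Theta,B)=H(\bs X_{2,\Theta}|\Theta,B)+H(\bs X_{2,\Theta^c}|\Theta,B)\ge H(\bs X_2|B)=k\eta-H(B).
\]
Therefore $H(A)\ge H(\bs X_1+\bs X_2|B)\ge k+\frac12\big(k\eta-H(B)\big)$, and \eqref{eq:kraft} completes the proof.
\end{IEEEproof}

For uniform bits, then, no code improves on the compressed splitting codes. This answers the question of~\cite{GYZ} negatively for their example. With unequal biases the answer changes, so the hypothesis on $V_1$ and $V_2$ in Theorem~\ref{thm:sum} cannot be dropped.

\begin{prop}\label{prop:unequal}
Let $0<p<\frac12$, and let $X_1,X_2,X_3$ be independent Bernoulli variables with parameters $p,\frac12,1-p$. The compressed splitting codes for the sum over the diamond network have best limiting rate $R^*=\frac12[H(X_1)+H(X_1+X_2)]$, but $\mC(\mN_1,X_S,f)<R^*$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:unequal}.
\end{IEEEproof}

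\subsection{Comparison with Fixed-Length Network Function-Computing Coding}

Let $\mC_{\rm fix}(\mN,f)$ be the infimum of $b/k$ over the admissible $k$-shot codes in which the message on every edge takes at most $2^b$ values. The strong partition bound of~\cite{GYYL}, in the form given in~\cite[Theorems~4 and~5]{GYZ}, is
\begin{equation}\label{eq:oldfix}
\mC_{\rm fix}(\mN,f)\ge\max_{(C,\mP_C)}\frac{\log\omega(G_{\mP_C})}{|C|},
\end{equation}
where $\omega$ denotes the clique number.

\begin{theorem}\label{thm:fixed}
For every network and target function,
\begin{equation}\label{eq:newfix}
\mC_{\rm fix}(\mN,f)\ge\max_{(C,\mP_C)}\ \sup_{\widehat X}\frac{\Psi_{\mP_C}(P_{\widehat X})-H(\widehat X_J)}{|C|},
\end{equation}
where $\widehat X$ ranges over all random elements of $\mA^K$. The right-hand side of \eqref{eq:newfix} is at least that of \eqref{eq:oldfix}.
\end{theorem}

\begin{IEEEproof}
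For any $\widehat X$ we have $b|C|\ge H(g_C(\widehat{\bs X}))$. The last two inequalities of \eqref{eq:final}, with $\widehat X_J$ in place of $X_J$, then give \eqref{eq:newfix}. If $\widehat X$ is uniform on a maximum clique, taking $W$ to be that clique shows that $H_\omega(G_{\mP_C},\widehat X)\ge\log\omega(G_{\mP_C})$. The comparison follows from Lemma~\ref{lem:clique}.
\end{IEEEproof}

The improvement can be strict.

\begin{example}
On the diamond network with $\mA=\{0,1\}$, let $f=(x_1,x_3)$ if $x_2=0$, and $f=(x_3,x_1)$ if $x_2=1$. The $J$-part is constant on a clique, so $\omega(G_{\mP_C})\le2^{|I_C|}$. The only cut set with $|I_C|>|C|$ is $\{e_5,e_6\}$. For either of its strong partitions, two inputs are adjacent exactly when their function values differ, so $\omega=4$. Hence the right-hand side of \eqref{eq:oldfix} equals $1$.

Now split this cut into singletons, and let $P$ be uniform. Take $T$ constant, and let $X$ and $\widetilde X$ be conditionally independent given $Y$, so that $H(X,\widetilde X)=5$. If $X\ne\widetilde X$, the exchange table shows which output coordinate responds to a changed private bit. This reveals $Y$, and hence $(X,\widetilde X)$. If $X=\widetilde X$, which has probability $\frac14$, the table is constant and leaves only the uniform bit $Y$ undetermined. Thus $H(D)=5-\frac14$ and $\Psi_1(P)\ge\frac{19}8$. Theorem~\ref{thm:fixed} gives $\mC_{\rm fix}\ge\frac{19}{16}$.
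\end{example}

\section{Discussion}\label{sec:disc}

We have replaced clique entropy by the larger doubling entropy in the general lower bound for uniquely-decodable network function computation. The new bound gives the exact capacity for the arithmetic sum over two-relay networks with equally distributed sides, including the diamond network.

Our converse proofs use unique decodability only through \eqref{eq:kraft}. For the one-to-one variable-length codes of~\cite{TR18}, a message of entropy $H$ needs expected length at least $H-2\log(H+2)$~\cite[Lemma~1]{TR18}. Since $H=O(k)$, the same bounds hold for those codes as $k\to\infty$. In particular, the optimal sum of the two relay rates for uniform bits is $5/2$ in that model as well. The stopping-time model of~\cite{TR16} is different and is not covered.

We do not claim that \eqref{eq:new} is tight for all models, and several natural cases of the arithmetic sum remain open. For unequal private biases, Proposition~\ref{prop:unequal} shows that it can pay to let the shared data decide which relay adds it, but we have no matching converse. We have not determined the capacity for three or more relays, or for a nonbinary shared source. Finally, part 2) of Lemma~\ref{lem:code} relies on correct decoding of exchanged inputs, which may be atypical. Our argument therefore does not decide whether $5/4$ remains optimal when a vanishing probability of error is allowed.

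\appendices

\section{Proof of Lemma~\ref{lem:mono}}\label{app:mono}

Consider the canonical doubling. The block classes of an exchanged input are taken from $Z$ and $\widetilde Z$, and $F$ is a function of the block classes and $Y$. Hence $D$ is a function of $(Z,\widetilde Z,Y)$.

Given $X$, the distribution of $\widetilde Z$ depends only on $(F,Y)$, and thus only on $(Z,Y)$. The same is then true of the conditional distribution of $(\widetilde Z,D)$. Therefore
\[
H(\widetilde Z|X,D)=H(\widetilde Z|Z,Y,D).
\]
Since $F$ is an entry of $D$, we also have $\sum_d\Pr\{D=d\}\Psi_0(P_d)=H(Z|Y,D)$. Substituting into \eqref{eq:rec} gives
\begin{align*}
2\Psi_1(P)&\ge2H(F)+H(D|F)+H(Z,\widetilde Z|Y,D)\\
&=2H(F)+I(D;Y|F)+H(D|F,Y)+H(Z,\widetilde Z|F,Y,D)\\
&=2H(F)+\Gamma(P)+H(Z,\widetilde Z|F,Y)\\
&=2\Psi_0(P)+\Gamma(P).
\end{align*}
In particular, $\Psi_1\ge\Psi_0$ on all distributions. The right-hand side of \eqref{eq:rec} is monotone in $\Psi_t$, so $\Psi_{t+1}\ge\Psi_t$ for all $t$ by induction.

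For the upper bound, $\Psi_0(P)\le H(F,Z)\le H(X)$. If the bound holds for $\Psi_t$, then the bracket in \eqref{eq:rec} is at most
\[
H(T)+H(D)+H(\widetilde X|X,D)+H(X|D)=H(T)+H(X,\widetilde X).
\]
This is at most $2H(X)$, because $H(T)\le I(X;\widetilde X)$.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:start}}\label{app:start}

Let $\alpha$ be the common probability mass function of $V_1$ and $V_2$. It is positive exactly on $\{0,\dots,n\}$. Its generating polynomial is a product of real linear factors, so $\alpha$ is log-concave by Newton's inequalities~\cite[Sec.~2.22]{HLP}. Consequently,
\[
\kappa(i,j):=\alpha(i)\alpha(j-1)-\alpha(i-1)\alpha(j)\ge0\qquad\text{for all integers }i<j.
\]
Let $q=\Pr\{Y=1\}$. Both $V_1+Y$ and $V_2+Y$ have the mass function $\beta(i)=(1-q)\alpha(i)+q\alpha(i-1)$. For $i<j$,
\begin{align}
\alpha(i)\beta(j)-\alpha(j)\beta(i)&=q\,\kappa(i,j)\ge0,\label{eq:l1}\\
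\beta(i)\alpha(j-1)-\beta(j)\alpha(i-1)&=(1-q)\,\kappa(i,j)\ge0.\label{eq:l2}
\end{align}
Given $F=s$, the mass functions of $V_1$ and $V_1+Y$ are
\[
\mu(i)=\frac{\alpha(i)\beta(s-i)}{\Pr\{F=s\}},\qquad\nu(i)=\frac{\beta(i)\alpha(s-i)}{\Pr\{F=s\}}.
\]
So \eqref{eq:reflect} holds with $c=s$. By \eqref{eq:l1} at $(i,j)$ and at $(s-j,s-i)$,
\[
\alpha(j)\beta(i)\cdot\alpha(s-i)\beta(s-j)\le\alpha(i)\beta(j)\cdot\alpha(s-j)\beta(s-i).
\]
This is the first inequality of \eqref{eq:lr}. By \eqref{eq:l2} at $(i,j)$ and at $(s-j+1,s-i+1)$,
\[
\beta(j)\alpha(i-1)\cdot\beta(s-i+1)\alpha(s-j)\le\beta(i)\alpha(j-1)\cdot\beta(s-j+1)\alpha(s-i).
\]
This is the second.\hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:unequal}}\label{app:unequal}

Let $\phi(q)$ be the entropy of the sum of $X_1$ and an independent Bernoulli$(q)$ bit. Complementing both bits shows that the corresponding entropy for $X_3$ is $\phi(1-q)$. Hence the two relay rates of every splitting code add up, in the limit, to $h(p)+\phi(\frac12)=2R^*$. Since $\phi(\frac12)\ge1>h(p)>0$, we have $R^*>\max\{h(p),\frac12\}$. So the equal split attains $R^*$.

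Differentiation gives
\[
\phi'(\tfrac12)=(1-p)\log(1-p)-p\log p .
\]
This expression is strictly concave in $p$ on $[0,\frac12]$ and vanishes at both endpoints. Thus $\phi'(\frac12)>0$.

Let $k$ be odd, and let $U$ be the majority bit of $\bs X_2$. The shared source sends $U$ to both relays. It sends all of $\bs X_2$ to $v_1$ if $U=0$, and to $v_2$ if $U=1$. The private sources send their blocks. Each relay forwards $U$ together with the positionwise sum of the blocks it has received, so the code is admissible.

The bit $U$ is uniform. Each entry of $\bs X_2$ has parameter $\frac12-\delta_k$ given $U=0$, and $\frac12+\delta_k$ given $U=1$, where
\[
\delta_k=2^{-k}\binom{k-1}{(k-1)/2}.
\]
By subadditivity of entropy, prefix-free encodings give
\[
R_5,R_6\le\tfrac12\big[h(p)+\phi(\tfrac12-\delta_k)\big]+\tfrac2k,\qquad R_2,R_3\le\tfrac12+\tfrac2k,\qquad R_1,R_4\le h(p)+\tfrac1k .
\]
Since $\delta_k$ is of order $k^{-1/2}$ and $\phi'(\frac12)>0$, all six rates are below $R^*$ for large $k$.\hfill$\blacksquare$

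\end{document}
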